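\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation*}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sha}{S_{\h}(\A)}
\newcommand{\cst}{C^*}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Lat}{Lat}
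\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{$C^*$-extreme maps: pure summands, extremality and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sha$ be the $\cst$-convex set of unital completely positive (UCP) maps from a unital $\cst$-algebra $\A$ to $\B(\h)$. For separable $\h$, we show that every $\cst$-extreme point of $\sha$ is a direct sum of nested pure maps and of a map dominating no non-zero pure map. This classifies all $\cst$-extreme maps whose Stinespring representation is a sum of irreducible representations, and extends the classification of Bhat and Kumar, in which a decomposition into pure maps is assumed. We then construct, on a non-separable Hilbert space, a $\cst$-extreme point which is not an extreme point. On separable spaces we show that no such map exists when the Stinespring commutant is the direct sum of an atomic and a finite von Neumann algebra. Finally, for arbitrary $\A$ and infinite dimensional $\h$, the $\cst$-extreme points are themselves dense in the bounded weak topology. In particular, the Krein-Milman theorem for $\sha$ holds without any restriction.
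\end{abstract}

\maketitle

\section{Introduction}

Among the noncommutative versions of convexity, $\cst$-convexity is the one in which scalar weights are replaced by operators acting on a fixed space. It was introduced for sets of operators by Loebl and Paulsen \cite{LP}. Farenick and Morenz \cite{FM} carried it over to the generalized state space $\sha$, which consists of the UCP maps from a unital $\cst$-algebra $\A$ to $\B(\h)$. For finite dimensional $\h$ they proved three basic facts. Every $\cst$-extreme point is a direct sum of pure maps, every $\cst$-extreme point is extreme, and $\sha$ is the closed $\cst$-convex hull of its $\cst$-extreme points. Farenick and Zhou \cite{FZ} then determined which direct sums of pure maps occur.

In infinite dimensions the first fact fails, as the Toeplitz map on $C(\mathbb T)$ shows \cite{FM}. Bhat and Kumar \cite{BK1}, working on separable spaces, related $\cst$-extremity to factorization in nest algebras. They characterized the $\cst$-extreme maps \emph{among} the direct sums of pure maps, and conjectured that every normal $\cst$-extreme map on a type $I$ factor is such a sum. They also proved a Krein-Milman theorem when $\A$ is separable or a type $I$ factor. The commutative case is in \cite{BBK}, and a version for non-unital maps, with similar restrictions on $\A$, is in \cite{AS}. The Krein-Milman theorem for general $\A$, and the question whether $\cst$-extreme points are always extreme, were left open in \cite{BK1}. This paper examines all three facts in infinite dimensions.

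Section \ref{sec:general} recalls the factorization criterion and derives two consequences on separable spaces. If the commutant of the Stinespring representation is finite, then $\cst$-extremity is equivalent to factorization and implies extremity (Proposition \ref{prop:finite}). For any $\cst$-extreme map, the associated algebra $\M$ has the property that $\M+\M^*$ is $\sigma$-weakly dense in that commutant (Proposition \ref{prop:dirichlet}).

In Section \ref{sec:pure} we remove the direct sum hypothesis from the classification in \cite{BK1}. Theorem \ref{thm:structure} says that the atomic part of an \emph{arbitrary} $\cst$-extreme map on a separable space splits off as a direct sum of nested pure maps. The closest earlier work is that of Jia and Ji \cite{JJ}. They recently proved that a subalgebra of $\B(\K)$ which has factorization and is closed in the weak operator topology is a nest algebra. The conjecture for type $I$ factors is essentially contained in their argument, and we claim no priority for that case. We adapt their method to norm closed subalgebras of a von Neumann algebra which may also have a diffuse part.

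Section \ref{sec:example} shows that the second fact is false in general: there is a $\cst$-extreme map which is not extreme (Theorem \ref{thm:example}). The example also shows that the unitary in the criterion of \cite{FZ} cannot always be found, a point raised in \cite{BK1}. Its Hilbert space is not separable. For separable $\h$, which is the standing assumption of \cite{BK1}, we obtain only the partial answer in Corollary \ref{cor:extreme}, and the general separable case remains open.

In Section \ref{sec:KM} we prove the third fact for all $\A$ and $\h$. In infinite dimensions no convex hull is needed (Theorem \ref{thm:KM}). Section \ref{sec:applications} collects some applications.

Hilbert spaces are complex, with inner products linear in the second variable. They are separable only when we say so. Subspaces are closed, $[E]$ is the closed linear span of $E$, and $P_E$ is the projection onto a subspace $E$. We write $|x\rangle\langle y|$ for the operator $v\mapsto\langle y,v\rangle x$, and $\|T\|_e$ for the essential norm of $T$. Results of \cite{BK1} are numbered as in its arXiv version.

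\section{General properties of $C^*$-extreme points}\label{sec:general}

A map $\phi\in\sha$ is \emph{$\cst$-extreme} if, whenever $\phi=\sum_{i=1}^nT_i^*\phi_i(\cdot)T_i$ with $\phi_i\in\sha$ and invertible $T_i\in\B(\h)$ satisfying $\sum_iT_i^*T_i=I$, each $\phi_i$ is unitarily equivalent to $\phi$.

\begin{notation*}
Let $(\pi,V,\K)$ be the minimal Stinespring triple of $\phi$. We identify $\h$ with $V\h$ and put $P=P_\h$, so that $\phi(a)=P\pi(a)|_\h$. We set
\[
\N=\pi(\A)',\qquad \M=\{T\in\N:\ T\h\subseteq\h\}.
\]
By minimality, $\h$ is separating for $\N$. A positive operator $D\in\N$ is called \emph{admissible} if $PD|_\h$ is invertible.
\end{notation*}

We use the following results of Arveson \cite[Section 1.4]{Ar}. The completely positive maps dominated by $\phi$ are the maps $PD\pi(\cdot)|_\h$ with $D\in\N$ and $0\le D\le 1$. The map $\phi$ is pure if and only if $\pi$ is irreducible. It is extreme if and only if $X\mapsto PX|_\h$ is injective on $\N$.

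A unital subalgebra $\mathfrak B$ of a $\cst$-algebra $\mathcal C$ has \emph{factorization} in $\mathcal C$ if every positive invertible element of $\mathcal C$ equals $S^*S$ for some invertible $S$ with $S,S^{-1}\in\mathfrak B$. For separable $\h$, the algebra $\M$ of a $\cst$-extreme map has factorization in $\N$ \cite[Corollary 2.10]{BK1}. In the other direction we need one half of the criterion in \cite{FZ} and \cite[Corollary 2.6]{BK1}. We recall its proof because we shall apply it to non-separable spaces.

\begin{lemma}\label{lem:criterion}
Suppose that every admissible $D$ equals $S^*S$ for some $S\in\N$ mapping $\h$ bijectively onto $\h$. Then $\phi$ is $\cst$-extreme.
\end{lemma}

\begin{proof}
Let $\phi=\sum_iT_i^*\phi_i(\cdot)T_i$ as above. Then $T_i^*\phi_i(\cdot)T_i=PD\pi(\cdot)|_\h$ for some positive $D\in\N$, which is admissible since $PD|_\h=T_i^*T_i$. Take $S$ as in the hypothesis and put $Z=S|_\h$. Then $T_i^*\phi_i(\cdot)T_i=Z^*\phi(\cdot)Z$, so $\phi_i=W^*\phi(\cdot)W$ with $W=ZT_i^{-1}$ invertible. Evaluating at $1$ shows that $W$ is unitary.
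\end{proof}

If $\h$ is separable, we fix a total sequence $(h_n)$ of unit vectors in $\h$. Then
\begin{equation}\label{eq:state}
\omega(X)=\sum_{n\ge1}2^{-n}\langle h_n,Xh_n\rangle
\end{equation}
is a faithful normal state on $\N$. The next result extends \cite[Proposition 2.11]{BK1}, where $\N$ is abelian, and its last step follows the proof of \cite[Proposition 6.12]{BK1}. It differs from the extremality result of \cite{GMR}, where the \emph{range} algebra is assumed finite.

\begin{proposition}\label{prop:finite}
Let $\h$ be separable and let $\N$ be a finite von Neumann algebra. Then $\phi$ is $\cst$-extreme if and only if $\M$ has factorization in $\N$. In that case $\phi$ is extreme.
\end{proposition}

\begin{proof}
Assume that $\M$ has factorization. We claim that a self-adjoint $X\in\N$ with $PX|_\h\ge0$ is positive. Note that $\omega(T^*XT)\ge0$ for all $T\in\M$.

Write $\omega=\tau(\rho\,\cdot)$, where $\tau$ is a faithful normal tracial state and $\rho\in L^1(\N,\tau)$ is positive and injective. Put $g_n(t)=\min\{n,\max\{t,1/n\}\}$ and choose an invertible $T_n\in\M$ with $T_n^*T_n=g_n(\rho)^{-1}$. Then $T_n=U_ng_n(\rho)^{-1/2}$ for a unitary $U_n\in\N$. By dominated convergence,
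\[
\|T_n\rho T_n^*-1\|_1=\tau\big(|\rho g_n(\rho)^{-1}-1|\big)\longrightarrow0.
\]
For $S\in\M$ we therefore have
\[
0\le\omega(T_n^*S^*XST_n)=\tau(S^*XS\,T_n\rho T_n^*)\longrightarrow\tau(XSS^*).
\]
Factoring inverses shows that every positive invertible element of $\N$ has the form $SS^*$ with $S\in\M$. Hence $X\ge0$, as claimed.

The claim implies that $X\mapsto PX|_\h$ is injective, so $\phi$ is extreme. Applied to $D-c$ for a small $c>0$, it shows that every admissible $D$ is invertible. Thus Lemma \ref{lem:criterion} applies and $\phi$ is $\cst$-extreme. The converse was recalled above.
\end{proof}

Separability enters the next proof through the countability of the point spectrum of a self-adjoint operator, an idea which we take from \cite{JJ}.

\begin{proposition}\label{prop:dirichlet}
If $\h$ is separable and $\phi$ is $\cst$-extreme, then $\M+\M^*$ is $\sigma$-weakly dense in $\N$.
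\end{proposition}

\begin{proof}
Otherwise there is a non-zero hermitian normal functional $f$ vanishing on $\M$. Let $f=f_+-f_-$ be its Jordan decomposition, and let $e\in\N$ be a projection with $f_+(1-e)=f_-(e)=0$. Let $\sigma$ be the direct sum of the GNS representations of $f_+$ and $f_-$, and let $\zeta=\zeta_+\oplus\zeta_-$ be the sum of the cyclic vectors. The operator $J=1\oplus(-1)$ commutes with $\sigma(\N)$, and $\sigma(e)\zeta=\zeta_+\oplus0$. Since $f$ vanishes on $\M$, the vector $J\zeta$ is orthogonal to $E=[\sigma(\M)\zeta]$.

On bounded subsets of $\N$, the $\sigma$-strong topology is given by the norm $\omega(T^*T)^{1/2}$, with $\omega$ as in \eqref{eq:state}. The algebra $\M$ is separable for this norm, because $Th_n\in\h$ for $T\in\M$. Hence $E$ is separable.

Fix $\lambda\in(-1,1)$ and put $D=(1-\lambda)^{-1}e+(1+\lambda)^{-1}(1-e)$. Then $\sigma(D)(J-\lambda)\zeta=J\zeta$. Write $D=S^*S$ with $S,S^{-1}\in\M$. For $\eta\in E$,
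\[
\langle\sigma(S)\eta,(J-\lambda)\sigma(S)\zeta\rangle=\langle\eta,\sigma(D)(J-\lambda)\zeta\rangle=\langle\eta,J\zeta\rangle=0.
\]
As $\sigma(S)E=E$, the non-zero vector $\sigma(S)\zeta$ is an eigenvector of $P_EJ|_E$ with eigenvalue $\lambda$. So a self-adjoint operator on a separable space has uncountably many eigenvalues, which is impossible.
\end{proof}

\section{Pure summands of $C^*$-extreme maps}\label{sec:pure}

Our aim is to show that $\M$ contains enough minimal projections of $\N$. Such projections reduce $\h$, and so they yield pure summands of $\phi$.

A \emph{nest} is a totally ordered family of subspaces, which we identify with their projections. Its \emph{completion} is the smallest nest which contains it, contains $0$ and $1$, and is closed under arbitrary joins and meets. For $p$ in a complete nest, let $p_-$ be the join of the strictly smaller elements. The non-zero differences $p-p_-$ are the \emph{atoms}, and the nest is \emph{atomic} if they sum to $1$. We write $\Lat\mathfrak B$ for the lattice of invariant subspaces of an algebra $\mathfrak B$.

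The following theorem of Bhat and Kumar \cite{BK2} rests on Larson's factorization theorem \cite{La}. It is obtained by applying their result on reflexive algebras to $\Alg\Lat\mathfrak B$.

\begin{theorem}[\cite{BK2}]\label{thm:lattice}
If $\LL$ is a separable Hilbert space and $\mathfrak B$ has factorization in $\B(\LL)$, then $\Lat\mathfrak B$ is a complete atomic nest.
\end{theorem}

The next lemma follows the strategy of \cite[Section 2]{JJ}, and its second step is Lomonosov's fixed point argument \cite{Lo}. We allow an arbitrary second summand, and we replace the Weyl-von Neumann theorem used in \cite{JJ} by an explicit perturbation of rank at most two.

\begin{lemma}\label{lem:eigenvalue}
Let $\LL\ne0$ be a separable Hilbert space and let $\mathcal C_1$ be a unital $\cst$-algebra, possibly zero. Let $\mathfrak B$ have factorization in $\mathcal C=\B(\LL)\oplus\mathcal C_1$, and write its elements as $B=(B_0,B_1)$. Suppose that the operators $B_0$, $B\in\mathfrak B$, have no common non-trivial invariant subspace. Then there is $B\in\mathfrak B$ such that $1$ is an eigenvalue of $B_0$ and
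\[
\nu(B):=\max\{\|B_0\|_e,\|B_1\|\}<1.
\]
\end{lemma}

\begin{proof}
Observe that $\nu$ is the quotient norm modulo the ideal $\mathcal J$ of pairs $(K,0)$ with $K$ compact.

\emph{Step 1: for $0\ne u\in\LL$ and $\varepsilon>0$, the set $\{B_0u: B\in\mathfrak B,\ \nu(B)<\varepsilon\}$ is dense in $\LL$.}
This set is convex and balanced. If it is not dense, there is $y\neq0$ such that $|\langle y,B_0u\rangle|\le\nu(B)$ for all $B\in\mathfrak B$. By the Hahn-Banach theorem, there are a representation $\rho$ of $\mathcal C$ on a Hilbert space $\F$, vanishing on $\mathcal J$, and vectors $\xi,\eta\in\F$ such that
\[
\langle y,B_0u\rangle=\langle\eta,\rho(B)\xi\rangle,\qquad B\in\mathfrak B.
\]
Let $\Gamma$ be the closure of $\{(B_0u,\rho(B)\xi):B\in\mathfrak B\}$ in $\LL\oplus\F$. It is invariant under every $B_0\oplus\rho(B)$, and $\langle y,x\rangle=\langle\eta,\zeta\rangle$ for all $(x,\zeta)\in\Gamma$. The orthogonal complement of $\Gamma\cap(0\oplus\F)$ in $\Gamma$ is the graph of a closed, densely defined operator $C$ from $\LL$ to $\F$, and
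\[
\|Cx\|=\min\{\|\zeta\|:(x,\zeta)\in\Gamma\}.
\]
The subspace $\ker C=\{x:(x,0)\in\Gamma\}$ is invariant and orthogonal to $y$, so it is zero. Thus $Q=C^*C$ is positive, self-adjoint and injective.

Fix a unit vector $x\in\dom Q$ and a number $\lambda>0$. Put $w=\lambda^{-1}Qx$, so that $\langle x,w\rangle>0$, and let
\[
D=1-|x\rangle\langle x|+\frac{|w\rangle\langle w|}{\langle x,w\rangle}.
\]
Then $D$ is positive and injective, and $D-1$ has finite rank. Hence $D$ is invertible. Moreover $Dx=w$.

Write $(D,1)=B^*B$ with $B,B^{-1}\in\mathfrak B$. Since $\rho$ vanishes on $\mathcal J$, the operator $\rho(B)$ is unitary. Since $B_0\oplus\rho(B)$ maps $\Gamma$ onto itself, $B_0$ maps $\dom C$ onto itself and $\|CB_0v\|=\|Cv\|$. By polarization, for $v\in\dom C$,
\[
\langle CB_0v,CB_0x\rangle=\langle v,Qx\rangle=\lambda\langle v,Dx\rangle=\lambda\langle B_0v,B_0x\rangle.
\]
Therefore $B_0x\in\dom Q$ and $QB_0x=\lambda B_0x$. So every $\lambda>0$ is an eigenvalue of $Q$, contradicting the separability of $\LL$.

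\emph{Step 2.} Choose $u_0$ with $\|u_0\|=2$, and let $\Omega$ be the closed ball of radius $1$ about $u_0$, with the weak topology. For $u\in\Omega$, Step 1 gives $B^u\in\mathfrak B$ with $\nu(B^u)<1/8$ and $\|B^u_0u-u_0\|<1/2$. The operator $B_0^u$ is the sum of a compact operator and an operator of norm less than $1/8$. Hence it maps some neighbourhood of $u$ in $\Omega$ into $\Omega$.

Cover $\Omega$ by finitely many such neighbourhoods, centred at $u_1,\dots,u_m$, and take a subordinate partition of unity $(\alpha_i)$. The map $v\mapsto\sum_i\alpha_i(v)B_0^{u_i}v$ is a continuous self-map of $\Omega$. By the Schauder-Tychonoff theorem it has a fixed point $v_0$, and $v_0\ne0$. The element $B=\sum_i\alpha_i(v_0)B^{u_i}$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:minimal}
Let $\M$ be a norm closed subalgebra having factorization in a von Neumann algebra $\N$. Let $z\in\N$ be a central projection with $z\N\cong\B(\LL)$, where $\LL$ is separable. Then $z$ is the sum of mutually orthogonal minimal projections of $\N$, all of which belong to $\M$.
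\end{proposition}

\begin{proof}
Identify $z\N$ with $\B(\LL)$. The algebra $z\M$ has factorization in $\B(\LL)$, so $\Lat(z\M)$ is an atomic nest by Theorem \ref{thm:lattice}. Let $e=p-p_-$ be an atom. It suffices to show that $\M$ contains every rank one projection under $e$.

Elements of $\M$ are upper triangular with respect to $1=p_-+e+(1-p)$. Hence
\[
\theta(T)=\big(eTe,\ p_-Tp_-+(1-p)T(1-p)\big)
\]
defines a contractive unital homomorphism from $\M$ into
\[
\mathcal C=e\N e\oplus\big(p_-\N p_-\oplus(1-p)\N(1-p)\big)\subseteq\N.
\]
Let $D\in\mathcal C$ be positive and invertible, and write $D=S^*S$ with $S,S^{-1}\in\M$. The unitary $SD^{-1/2}$ and its inverse both leave $p$ and $p_-$ invariant, so they commute with $p$ and $p_-$. Thus $S\in\mathcal C$ and $\theta(S)=S$. This shows that $\theta(\M)$ has factorization in $\mathcal C$. Further, if $q\le e$ is invariant under $e\M e$, then $p_-+q\in\Lat(z\M)$, so $q=0$ or $q=e$.

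By Lemma \ref{lem:eigenvalue}, there are $T\in\M$ and $r<1$ such that $1$ is an eigenvalue of $eTe$ and $\nu(\theta(T))<r$. The spectrum of $eTe$ meets $\{|\lambda|>r\}$ in a finite set $\Sigma$ of eigenvalues with finite rank Riesz idempotents. For $\lambda$ in the connected unbounded set $\{|\lambda|>r\}\setminus\Sigma$, the three diagonal blocks of $\lambda-T$ are invertible. So $\lambda-T$ is invertible, and its inverse lies in the Banach algebra $\M$. Integrating the resolvent around $1$ gives an idempotent $E\in\M$ with $\theta(E)=(E_0,0)$, where $E_0=eEe$ is non-zero and has finite rank.

From $Ep_-=0$ and $(1-p)E=0$ we get $E=pE(1-p_-)$. For $B\in\M$ we have $(1-p_-)Bp=eBe$, and hence $EBE=E(eBe)E$. In particular $E=EeE$, so that $Ee=EE_0$ and $eE=E_0E$. It follows that
\[
EBE=E\,\big(E_0(eBe)E_0\big)\,E,\qquad B\in\M.
\]
The algebra $E_0(e\M e)E_0$ acts transitively on the finite dimensional range of $E_0$. By Burnside's theorem we can choose $B$ so that $E_0(eBe)E_0$ has rank one. Then $R=EBE\in\M$ lies in $z\N$, has rank one, and satisfies $eRe\ne0$.

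Write $R=|x\rangle\langle y|$, where $x\in p\LL$, $y\in\LL\ominus p_-\LL$, $ex\ne0$ and $ey\ne0$. Both $[\M x]$ and $\LL\ominus[\M^*y]$ belong to the nest, which has no element strictly between $p_-$ and $p$. Therefore $[\M x]=p\LL$ and $[\M^*y]=\LL\ominus p_-\LL$. Finally, $\M$ is norm closed and contains $B_1RB_2=|B_1x\rangle\langle B_2^*y|$ for all $B_1,B_2\in\M$. So it contains all rank one operators on $e\LL$.
\end{proof}

To state the main result of this section, we call a UCP map on a separable space a \emph{nested sum} if it is unitarily equivalent to
\[
a\longmapsto\bigoplus_{\alpha\in\Gamma}\ \bigoplus_{i\in\Lambda_\alpha}P_{E_\alpha^i}\pi_\alpha(a)|_{E_\alpha^i}\otimes I_{\K_\alpha^i},
\]
where the $\pi_\alpha$ are pairwise inequivalent irreducible representations, the $\K_\alpha^i$ are non-zero Hilbert spaces, and for each $\alpha$:
\begin{enumerate}
\item the $E_\alpha^i$ are distinct non-zero subspaces forming a nest, which orders $\Lambda_\alpha$;
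\item the nest $\{\bigoplus_{j\le i}\K_\alpha^j\}_{i\in\Lambda_\alpha}$ has countable completion.
\end{enumerate}
We need two results of Bhat and Kumar on separable spaces. First, a direct sum of pure UCP maps is $\cst$-extreme if and only if it is a nested sum, and it is then extreme \cite[Theorem 3.7, Corollary 3.15]{BK1}. Second, a direct sum of UCP maps with mutually disjoint Stinespring representations is $\cst$-extreme (resp.\ extreme) if and only if each summand is \cite[Proposition 3.4]{BK1}.

\begin{theorem}\label{thm:structure}
Let $\A$ be a unital $\cst$-algebra and let $\h$ be separable. A map $\phi\in\sha$ is $\cst$-extreme if and only if $\phi=\phi_a\oplus\phi_c$, where $\phi_a$ is a nested sum and $\phi_c$ is a $\cst$-extreme map dominating no non-zero pure completely positive map. Either summand may be absent.
\end{theorem}

\begin{proof}
By Arveson's results, a UCP map dominates a non-zero pure map exactly when its Stinespring representation has an irreducible subrepresentation. So two maps $\phi_a$ and $\phi_c$ as in the statement have disjoint Stinespring representations, and their direct sum is $\cst$-extreme.

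Conversely, let $\phi$ be $\cst$-extreme, so that $\M$ has factorization in $\N$. Let $z$ be the join of all minimal projections of $\N$. It is central. Since $\N$ has the faithful normal state \eqref{eq:state}, the algebra $z\N$ is a countable direct sum of factors $\B(\LL)$ with $\LL$ separable. Proposition \ref{prop:minimal} gives $z=\sum_nq_n$, where the $q_n\in\M$ are mutually orthogonal minimal projections of $\N$. Being self-adjoint, they commute with $P$. Thus
\[
\h=\Big(\bigoplus_nq_n\h\Big)\oplus(1-z)\h,
\]
and $\phi$ decomposes accordingly as $(\bigoplus_n\phi_n)\oplus\phi_c$.

Each $\phi_n$ is pure, because it is a compression of the irreducible representation $\pi(\cdot)|_{q_n\K}$. The minimal Stinespring representation of $\phi_c$ is $\pi(\cdot)|_{(1-z)\K}$, which has no irreducible subrepresentation. So $\phi_a=\bigoplus_n\phi_n$ and $\phi_c$ have disjoint Stinespring representations, and both are $\cst$-extreme. Hence $\phi_a$ is a nested sum.
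\end{proof}

\begin{corollary}\label{cor:atomic}
Let $\h$ be separable, and suppose that the Stinespring representation of $\phi\in\sha$ is a direct sum of irreducible representations. Then $\phi$ is $\cst$-extreme if and only if it is a nested sum.
\end{corollary}

\begin{corollary}\label{cor:extreme}
Let $\h$ be separable and let $\phi\in\sha$ be $\cst$-extreme. If $\pi(\A)'$ is the direct sum of an atomic and a finite von Neumann algebra, then $\phi$ is extreme.
\end{corollary}

\begin{proof}
The nested sum $\phi_a$ is extreme. The Stinespring commutant of $\phi_c$ is finite, so $\phi_c$ is extreme by Proposition \ref{prop:finite}. The two summands have disjoint Stinespring representations.
\end{proof}

\section{A $C^*$-extreme map which is not extreme}\label{sec:example}

We start from a state which is not extreme and enlarge it repeatedly. Each enlargement supplies one of the factorizations required by Lemma \ref{lem:criterion}, and preserves the operator which witnesses non-extremality. It is convenient to work with the commutant rather than with $\A$.

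\begin{definition}
A \emph{system} is a quadruple $\s=(\K,\N,\h,\xi)$, where $\N$ is a von Neumann algebra on $\K$, $\h$ is a subspace of $\K$, and $\xi\in\h$ is a unit vector which is separating for $\N$. Admissible elements of $\N$ are defined as before. An admissible $D$ is \emph{factored} in $\s$ if $D=S^*S$ for some $S\in\N$ mapping $\h$ bijectively onto $\h$.

A system $\s_1=(\K_1,\N_1,\h_1,\xi_1)$ is an \emph{extension} of $\s$ if there are Hilbert spaces $\LL\subseteq\F$ and a unit vector $\eta\in\LL$ such that
\begin{enumerate}
\item $\K_1=\K\otimes\F$, $\h_1=\h\otimes\LL$, $\xi_1=\xi\otimes\eta$ and $\N\otimes1\subseteq\N_1$;
\item the compression of each element of $\N_1$ to $\K\otimes\eta\cong\K$ belongs to $\N$.
\end{enumerate}
\end{definition}

We identify $\K$ with $\K\otimes\eta$ and $X\in\N$ with $X\otimes1$. An extension of an extension is an extension. For $X\in\N$ we have
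\begin{equation}\label{eq:persist}
P_{\h_1}X|_{\h_1}=(P_\h X|_\h)\otimes I_\LL.
\end{equation}
So an element of $\N$ is admissible in $\s$ if and only if it is admissible in $\s_1$. If it is factored in $\s$, it is factored in $\s_1$ by the same operator $S$.

Infinite tensor products below are always taken along the indicated unit vectors. The algebra built in the next lemma is a crossed product by an endomorphism onto a corner, a device going back to Cuntz \cite{Cu}.

\begin{lemma}\label{lem:step}
If $D$ is admissible in a system $\s$, then $D$ is factored in some extension of $\s$.
\end{lemma}

\begin{proof}
Put $X=D^{1/2}$ and let $s\in\N$ be its range projection. Since $X$ is bounded below on $\h$, the space $X\h$ is closed and $X\xi\ne0$. If $Y\in s\N s$ and $YX\xi=0$, then $YX=0$ and hence $Y=Ys=0$. Thus
\[
\s^-=\big(s\K,\ s\N s,\ X\h,\ X\xi/\|X\xi\|\big)
\]
is a system.

Place a copy of $\s$ at each integer $n\ge0$ and a copy of $\s^-$ at each integer $n<0$. Let $\widehat\K$, $\widehat\N$, $\widehat\h$ and $\widehat\xi$ be the tensor products of the corresponding entries, taken along the distinguished vectors. The vector $\widehat\xi$ is cyclic for the tensor product of the commutants, so it is separating for $\widehat\N$. We let $\N$ act on $\widehat\K$ at position $0$.

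Define $W$ on elementary tensors by moving the entry at position $n$ to position $n+1$. The entry at position $-1$ lands in $s\K\subseteq\K$. If all but finitely many entries of a tensor are the distinguished vectors, the same is true of its image. So $W$ extends to an isometry of $\widehat\K$ onto $s\widehat\K$. It turns the pattern of systems into the one with $\s^-$ at all positions $n\le0$. Therefore
\begin{equation}\label{eq:shift}
WW^*=s,\qquad W\widehat\N W^*=s\widehat\N s,\qquad W^*\widehat\N W=\widehat\N,\qquad W\widehat\h=X\widehat\h.
\end{equation}

Let $u$ be the bilateral shift on $\ell^2(\Z)$, with standard basis $(\delta_n)$. Set
\[
\K_1=\widehat\K\otimes\ell^2(\Z),\qquad\h_1=\widehat\h\otimes\ell^2(\Z),\qquad\xi_1=\widehat\xi\otimes\delta_0,
\]
and let $\N_1$ be the von Neumann algebra generated by $\widehat\N\otimes1$ and $W_1=W\otimes u$. Condition (1) for an extension is clear.

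For $t\in\mathbb T$, define $g_t\delta_n=t^n\delta_n$. Conjugation by $1\otimes g_t$ fixes $\widehat\N\otimes1$ and multiplies $W_1$ by $t$. Averaging over $t$ gives a faithful normal positive map $\mathbb E$ on $\N_1$. Consider a word in $W_1$, $W_1^*$ and elements of $\widehat\N\otimes1$. If $W_1$ and $W_1^*$ occur a different number of times, $\mathbb E$ annihilates the word. Otherwise the word lies in $\widehat\N\otimes1$, by repeated use of \eqref{eq:shift}. Hence $\mathbb E(\N_1)\subseteq\widehat\N\otimes1$.

Since $g_t\delta_0=\delta_0$, any $Y\in\N_1$ has the same compression to $\widehat\K\otimes\delta_0$ as $\mathbb E(Y)$. So this compression belongs to $\widehat\N$, and the further compression to $\K$ belongs to $\N$. This is condition (2). If $Y\xi_1=0$, then $\langle\xi_1,\mathbb E(Y^*Y)\xi_1\rangle=0$. It follows that $\mathbb E(Y^*Y)=0$, and so $Y=0$. Thus $\s_1=(\K_1,\N_1,\h_1,\xi_1)$ is a system extending $\s$.

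Finally, put $S=W_1^*(X\otimes1)\in\N_1$. By \eqref{eq:shift},
\[
S^*S=XsX\otimes1=D\otimes1,\qquad S\h_1=W^*X\widehat\h\otimes\ell^2(\Z)=\h_1.
\]
Also $S$ is bounded below on $\h_1$, because $D$ is admissible.
\end{proof}

We shall iterate this lemma transfinitely. Suppose that $\s_{\alpha+1}$ extends $\s_\alpha$ by means of $(\F_\alpha,\LL_\alpha,\eta_\alpha)$. At a limit ordinal $\lambda$ we put
\[
\K_\lambda=\K_0\otimes\bigotimes_{\alpha<\lambda}\F_\alpha,\qquad
\h_\lambda=\h_0\otimes\bigotimes_{\alpha<\lambda}\LL_\alpha,\qquad
\N_\lambda=\Big(\bigcup_{\alpha<\lambda}\N_\alpha\Big)'',
\]
with tensor products along the vectors $\eta_\alpha$. All the distinguished vectors are identified with a single vector $\xi$, and $\bigcup_{\alpha<\lambda}\K_\alpha$ is dense in $\K_\lambda$.

\begin{lemma}\label{lem:limit}
The quadruple $\s_\lambda=(\K_\lambda,\N_\lambda,\h_\lambda,\xi)$ is a system extending every $\s_\alpha$, $\alpha<\lambda$. If $\lambda$ is the first uncountable ordinal $\omega_1$, then $\N_\lambda=\bigcup_{\alpha<\lambda}\N_\alpha$.
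\end{lemma}

\begin{proof}
By induction we may assume that $\s_\beta$ is a system extending $\s_\alpha$ whenever $\alpha<\beta<\lambda$. Condition (1) is the associativity of tensor products. Compression to $\K_\alpha$ is normal and maps each $\N_\beta$ with $\alpha\le\beta<\lambda$ into $\N_\alpha$. So it maps $\N_\lambda$ into $\N_\alpha$, which is condition (2).

For $Y\in\N_\lambda$, let $Y_\alpha\in\N_\alpha$ be this compression. If $Y\xi=0$, then $Y_\alpha\xi=0$, and so $Y_\alpha=0$ for every $\alpha$. By density $Y=0$. Hence $\xi$ is separating for $\N_\lambda$.

Now let $\lambda=\omega_1$. Countable subsets of $\omega_1$ are bounded, so $\K_\lambda=\bigcup_{\alpha<\lambda}\K_\alpha$. Given $Y\in\N_\lambda$, choose $\alpha$ with $Y\xi\in\K_\alpha$. Then $Y_\alpha\xi=Y\xi$, and so $Y=Y_\alpha\in\N_\alpha$.
\end{proof}

\begin{theorem}\label{thm:example}
There exist a von Neumann algebra $\A$, a Hilbert space $\h$ of dimension at most $2^{\aleph_0}$, and a normal map $\phi\in\sha$ which is $\cst$-extreme but not extreme.
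\end{theorem}

\begin{proof}
Let $\s_0$ consist of $\K_0=\C^2$, the algebra $\N_0$ of diagonal matrices, the vector $\xi=(1,1)/\sqrt2$, and $\h_0=\C\xi$. The symmetry $h=\operatorname{diag}(1,-1)\in\N_0$ has zero compression to $\h_0$.

Every system $\s$ has an extension $\s^+$ in which all the admissible elements of $\s$ are factored. Indeed, well-order these elements and treat them one at a time, using Lemma \ref{lem:step} at successor stages and Lemma \ref{lem:limit} at limit stages. Define $\s_{\alpha+1}=\s_\alpha^+$ for $\alpha<\omega_1$, take limits as above, and let $\s_{\omega_1}=(\K,\N,\h,\xi)$.

A Hilbert space of dimension at most $2^{\aleph_0}$ has at most $2^{\aleph_0}$ vectors. So a von Neumann algebra on it with a separating vector has at most $2^{\aleph_0}$ elements. Hence every space in the construction has dimension at most $2^{\aleph_0}$.

Let $\A=\N'$ and $\phi(a)=P_\h a|_\h$. The vector $\xi\in\h$ is cyclic for $\A$. Thus the identity representation of $\A$ on $\K$ is the minimal Stinespring representation of $\phi$, and its commutant is $\N$.

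Let $D\in\N$ be admissible. By Lemma \ref{lem:limit}, $D\in\N_\alpha$ for some $\alpha<\omega_1$, and by \eqref{eq:persist} it is admissible in $\s_\alpha$. So it is factored in $\s_{\alpha+1}$, and hence in $\s_{\omega_1}$. By Lemma \ref{lem:criterion}, $\phi$ is $\cst$-extreme.

On the other hand, $P_\h h|_\h=0$ by \eqref{eq:persist}. So $\phi_\pm(a)=P_\h(1\pm h)a|_\h$ are UCP maps with $\phi=\frac12(\phi_++\phi_-)$. Since $\xi$ is cyclic for $\A$ and $h\xi\ne0$, there is $a\in\A$ with $\langle\xi,ha\xi\rangle\ne0$. Therefore $\phi_+\ne\phi_-$, and $\phi$ is not extreme.
\end{proof}

\begin{remark}
For a $\cst$-extreme map and an admissible $D$, the criterion of \cite{FZ} asserts that there is a unitary $U\in\N$ with $UD^{1/2}\h=\h$. In \cite[Theorem 2.4]{BK1} only a partial isometry is obtained, and it is left open whether a unitary exists. In our example the projection $D=(1+h)/2$ is admissible. Any such $U$ satisfies $UD\K=[\A\h]=\K$, and so it is not unitary.
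\end{remark}

\begin{remark}
The functional $Y\mapsto\langle h\xi,Y\xi\rangle$ on $\N$ depends only on the compression of $Y$ to $\K_0$, which is a diagonal matrix. It is therefore hermitian. It is non-zero, and it vanishes on $\M$ because $h\xi\perp\h$. So the conclusion of Proposition \ref{prop:dirichlet} fails for this map. In particular, $\h$ is not separable, and no choice of the extensions starting from $\s_0$ can give a $\cst$-extreme map on a separable space.
\end{remark}

\section{A Krein-Milman type theorem}\label{sec:KM}

The \emph{bounded weak} (BW) topology on $\sha$ is that of pointwise convergence in the weak operator topology. The \emph{$\cst$-convex hull} of a set of UCP maps consists of the finite sums $\sum_iT_i^*\phi_i(\cdot)T_i$ with $\phi_i$ in the set and $\sum_iT_i^*T_i=I$.

For finite dimensional $\F$, the set $S_\F(\A)$ is the closed $\cst$-convex hull of its $\cst$-extreme points, and these are direct sums of pure maps \cite[Theorems 2.1 and 3.5]{FM}. Consequently, the maps
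\begin{equation}\label{eq:finite}
a\longmapsto V^*\big(\pi_1(a)\oplus\dots\oplus\pi_k(a)\big)V,\qquad\pi_i\text{ irreducible},\quad V\text{ an isometry on }\F,
\end{equation}
are dense in $S_\F(\A)$. We combine this with the dilation argument familiar from the weak density of the unitaries in the unit ball of $\B(\h)$.

\begin{theorem}\label{thm:KM}
Let $\A$ be any unital $\cst$-algebra and $\h$ any Hilbert space. If $\h$ is infinite dimensional, then the maps which are both $\cst$-extreme and extreme are BW-dense in $\sha$. In all cases, $\sha$ is the BW-closure of the $\cst$-convex hull of its $\cst$-extreme points.
\end{theorem}

\begin{proof}
By the finite dimensional result, only the first assertion needs proof. A basic BW-neighbourhood of a map restricts only its compression to some finite dimensional subspace $\F\subseteq\h$. So it suffices to show that every map of the form \eqref{eq:finite} is the compression to $\F$ of a map in $\sha$ which is $\cst$-extreme and extreme.

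Grouping equivalent summands, write $\bigoplus_i\pi_i=\bigoplus_{j=1}^r\sigma_j\otimes I_{\C^{m_j}}$, where the $\sigma_j$ are pairwise inequivalent irreducible representations on spaces $\K_j$. Since $\F$ and the $\C^{m_j}$ are finite dimensional, there are non-zero finite dimensional subspaces $E_j\subseteq\K_j$ with $V\F\subseteq\bigoplus_jE_j\otimes\C^{m_j}$. Enlarge each $\C^{m_j}$ to a Hilbert space $\G_j$ of the same dimension as $\h$. Let $\psi$ be the compression of $\sigma=\bigoplus_j\sigma_j\otimes I_{\G_j}$ to
\[
\widetilde\h=\bigoplus_jE_j\otimes\G_j.
\]

The representation $\sigma$ is a minimal dilation of $\psi$, and its commutant $\bigoplus_jI\otimes\B(\G_j)$ is reduced by $\widetilde\h$. Hence Lemma \ref{lem:criterion} applies with $S=D^{1/2}$, and $\psi$ is $\cst$-extreme. Restriction to $\widetilde\h$ is injective on the commutant, so $\psi$ is also extreme.

The spaces $\h\ominus\F$ and $\widetilde\h\ominus V\F$ have the same dimension. So $V$ extends to a unitary $U:\h\to\widetilde\h$. The map $U^*\psi(\cdot)U$ is $\cst$-extreme and extreme, and its compression to $\F$ is \eqref{eq:finite}.
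\end{proof}

\section{Applications}\label{sec:applications}

In this section $\h$ is separable. We first record two classes of maps to which Corollary \ref{cor:atomic} applies.

\begin{corollary}
A map $\phi\in\sha$ is $\cst$-extreme if and only if it is a nested sum, in each of the following cases:
\begin{enumerate}
\item $\A$ is a von Neumann algebra direct sum of type $I$ factors and $\phi$ is normal;
\item every representation of $\A$ is a direct sum of irreducible representations.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) the Stinespring representation is normal, and so it is a direct sum of irreducible representations. Now apply Corollary \ref{cor:atomic} in both cases.
\end{proof}

For a single factor, case (1) is the conjecture of \cite{BK1}. For $\A=C(X)$ with $X$ countable, the pure UCP maps are characters. So case (2) contains the result of \cite{BBK} that the $\cst$-extreme maps on such an algebra are $*$-homomorphisms.

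The next corollary covers the Toeplitz algebra, and also maps on $\B(\G)$ which are not normal.

\begin{corollary}
Let $\A\subseteq\B(\G)$ be a unital $\cst$-algebra containing the compact operators. A map $\phi\in\sha$ is $\cst$-extreme if and only if $\phi=\phi_1\oplus\phi_2$, where $\phi_1$ is a nested sum of compressions of the identity representation, and $\phi_2$ is a $\cst$-extreme map vanishing on the compact operators. Either summand may be absent.
\end{corollary}

\begin{proof}
An irreducible representation of $\A$ either is equivalent to the identity representation or vanishes on the compact operators. A representation with no irreducible subrepresentation also vanishes on them. So the decomposition is obtained by regrouping the summands in Theorem \ref{thm:structure}. Conversely, two such maps $\phi_1$ and $\phi_2$ have disjoint Stinespring representations, so their direct sum is $\cst$-extreme.
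\end{proof}

We close with the case that our results do not decide. By Theorem \ref{thm:structure} and Proposition \ref{prop:finite}, it reduces to maps whose Stinespring commutant is not finite and has no minimal projection.

\begin{question}
If $\h$ is separable, is every $\cst$-extreme point of $\sha$ extreme?
\end{question}

\end{document}
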